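\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}

\begin{document}

\title[Random attractors for SPME: an elementary proof]
{An elementary construction of random attractors for porous media equations
with linear multiplicative space--time noise}
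\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of a theorem of Gess: the porous medium
equation on a smooth bounded domain $\mcO$, with linear multiplicative
space--time noise, generates a continuous, order-preserving random dynamical
system on $L^1(\mcO)$ whose random attractor is compact and attracting in the
supremum norm. All dimensions, all exponents $m>1$, signed initial data and all
continuous driving processes with stationary increments are covered. Solutions
are obtained from an ordinary differential equation in $L^\infty(\mcO)$. One
barrier inequality yields comparison, $L^1$ stability, a universal bound and
boundary continuity. One $H^{-1}$ estimate yields convergence of the
approximation, uniqueness and continuity in the signal. Interior equicontinuity
is proved directly.
\end{abstract}

\maketitle

\section{Introduction}

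To study a stochastic partial differential equation as a random dynamical system
(RDS), one has to solve it for each path of the noise and for all initial
conditions at once; cf.\ \cite{A98}. A random attractor is then obtained from
compactness properties of the solution map \cite{CF94}. For stochastic porous
media equations (SPME) with additive noise this was carried out in \cite{BGLR11}.
We are concerned with the equation
\begin{equation}\label{eq:X}
 dX_t=\Delta\Phi(X_t)\,dt+\sum_{k=1}^N f_kX_t\circ dz^{(k)}_t,
 \qquad \Phi(r)=|r|^{m-1}r,\quad 1<m<\infty,
\end{equation}
on a smooth bounded domain $\mcO\subset\R^d$ with zero Dirichlet data. Here
$f_k\in C^\infty(\bar\mcO)$, and the signal $z$ is only continuous. Following
\cite{BDPR09,BR11}, one removes the noise term by setting
$\mu_t=-\sum_kf_kz^{(k)}_t$ and $Y=e^\mu X$, which leads to
\begin{equation}\label{eq:Y}
 \partial_tY_t=e^{\mu_t}\Delta\Phi(e^{-\mu_t}Y_t).
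\end{equation}
The difficulty is that $\mu$ depends on the space variable and has no time
derivative.

Barbu and R\"ockner \cite{BR11} solved the transformed equation for bounded data,
under restrictions on $d$ and $m$. Gess \cite[Theorems 2.30 and 2.31]{G14} proved
that \eqref{eq:X} generates an RDS on $L^1(\mcO)$ with a random attractor that
attracts in $L^\infty(\mcO)$. His proof smooths $\Phi$, $z$ and the initial
condition, applies the classical theory of quasilinear parabolic equations, and
passes to the limit by compactness and monotonicity. Uniqueness is shown by a
duality argument, continuity is taken from DiBenedetto \cite{DB83}, and the
attractor comes from an abstract theorem on quasi-continuous RDS.

In this paper we give a simpler proof of these two theorems, including the
pathwise well-posedness and regularity on which they rest. We use only textbook
facts: regularity and the maximum principle for the Dirichlet Laplacian, the
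inequalities of Poincar\'e and Gagliardo--Nirenberg, and the theorems of
Picard--Lindel\"of and Arzel\`a--Ascoli. No result on parabolic equations is
quoted. The proof also gives a rate of decay at the boundary and a rate for
Wong--Zakai approximations. The results of \cite{G14} on fast diffusion and on
Stratonovich integrals against semimartingales play no role in the two theorems
and are not discussed.

Among later works, Fehrman and Gess \cite{FG21} construct an RDS for \eqref{eq:X}
on nonnegative $L^2$ data for all $m>0$, by a kinetic formulation and commutator
estimates. The dimension of the attractor is studied in \cite{G13}. Shen and Zhou
\cite{SZ26} obtain attractors in $H^{-1}$ for porous media equations with
nonlinear fractional noise of Hurst index above $1/2$. We know of no proof of the
full result other than the one in \cite{G14}.

\subsection{Outline of the proof and origin of its ingredients}

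\emph{First part: a fixed signal.} We keep $\Phi$ and $z$ as they are and replace
$\Delta$ by its Yosida approximation $\Delta_\lambda$. Then \eqref{eq:Y} becomes
an ordinary differential equation in $L^\infty(\mcO)$, for which Kato's inequality
is immediate. Let $-\Delta\psi=1$ with $\psi=0$ on $\partial\mcO$. The $L^1$ and
pointwise bounds all follow from
\[
 \Delta_\lambda\big(e^{\kappa(\mu_t-\mu_s)}(\psi+\ve)\big)\le-\tfrac12
 \qquad(t-s\text{ small},\ \lambda\le\ve\le1).
\]
For $\kappa=1$ this provides a weight for the $L^1$ estimate. For $\kappa=-m$ it
provides a supersolution which is infinite at time $s$ and, in the limit,
vanishes on $\partial\mcO$. Since $s$ is arbitrary, supersolutions need not be
glued together, and no boundary regularity theory is needed.

Next we prove an $H^{-1}$ estimate for bounded functions that solve \eqref{eq:Y}
up to a residual. A second solution, an approximate solution, and a solution for a
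nearby signal are all of this kind. This estimate therefore replaces both the
duality argument and the compactness arguments of \cite{G14}. Finally, interior
equicontinuity is proved by truncating only at levels away from zero, where the
equation does not degenerate.

\emph{Second part: the RDS.} The pullback images of the whole space $L^1(\mcO)$
are nested and relatively compact in $C(\bar\mcO)$. The attractor is the
intersection of their closures.

The individual tools are known, and our contribution is the way they are combined.
Freezing $\mu$ on short intervals is due to \cite{BR11,G14}, the weight $\psi+1$
is that of \cite{G14}, and the supersolution is a variant of the one used there
and in the deterministic theory \cite{V07}. Stability in $H^{-1}$ for rescaled
equations with locally Lipschitz nonlinearity goes back to Barbu and R\"ockner
\cite{BR11,BR18}. For deterministic porous media equations, approximation of
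$\Delta$ by bounded nonlocal operators is used, for example, in \cite{DEJ17}.
Proposition~\ref{prop:osc} is a special case of the continuity theory developed in
\cite{CE83,DB83,S83,Z82}, and its proof is a short version of their De Giorgi
argument. A reader who grants that theory, as \cite{G14} does, may skip this
proof.

The results are stated in Section~\ref{sec:main}. The first part is proved in
Section~\ref{sec:path} and the second in Section~\ref{sec:rds}.

\section{Setup and main results}\label{sec:main}

Let $T>0$ and $\mcO_T=(0,T)\times\mcO$. We write $\|\cdot\|_p$ for the norm of
$L^p=L^p(\mcO)$ and $(u,v)=\int_\mcO uv\,d\xi$. Let $D=H^2(\mcO)\cap H^1_0(\mcO)$
and $H=(H_0^1(\mcO))^*$, so that $L^2\subset H\subset D^*$. The operator
$G=(-\Delta)^{-1}$ is an isomorphism from $L^2$ onto $D$, and
$\|y\|_H^2=\|\nabla Gy\|_2^2=(y,Gy)$ for $y\in L^2$. The function $\psi=G1$ is
smooth on $\bar\mcO$, positive in $\mcO$ and zero on $\partial\mcO$.

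\subsection{The equation driven by a continuous signal}

Signals are taken from an arbitrary compact set $Z\subset C([0,T];\R^N)$. We call
$\mcO$, $m$, $T$, $(f_k)$ and $Z$ the \emph{data}. Unless stated otherwise,
constants $c,C>0$ depend only on the data.

\begin{definition}\label{def:sol}
A \emph{bounded solution} on $[s,T]$ is a weakly continuous map
$X\colon[s,T]\to L^2$ with $\sup_t\|X_t\|_\infty<\infty$ such that $Y=e^\mu X$
satisfies
\begin{equation}\label{eq:weak}
 (Y_t,\eta)=(Y_s,\eta)+\int_s^t\big(\Phi(X_r),\Delta(e^{\mu_r}\eta)\big)\,dr
 \qquad\text{for all }t\in[s,T],\ \eta\in D.
\end{equation}
A \emph{solution} of \eqref{eq:X} is a map $X\in C([0,T];L^1)$ that is a bounded
solution on $[s,T]$ for every $s\in(0,T)$.
\end{definition}

\begin{theorem}\label{thm:path}
For every $z\in Z$ and $X_0\in L^1$ there is a unique solution $X$. It satisfies
$\Phi(X)\in L^1(\mcO_T)$ and $\Phi(X)\in L^2(s,T;H_0^1)$ for all $s>0$. Moreover:
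\begin{enumerate}
\item[(i)] Two solutions $X,\tilde X$ with the same signal satisfy
\begin{equation}\label{eq:L1}
 \sup_{t\le T}\|(X_t-\tilde X_t)^+\|_1
 +\|(\Phi(X)-\Phi(\tilde X))^+\|_{L^1(\mcO_T)}\le C\|(X_0-\tilde X_0)^+\|_1 .
\end{equation}
\item[(ii)] $|X_t|\le Ct^{-1/(m-1)}\psi^{1/m}$ for all $t\in(0,T]$.
\item[(iii)] For $s>0$, $X$ is continuous on $[s,T]\times\bar\mcO$, with a modulus
depending only on $s$ and the data.
\item[(iv)] Let $X_0\in L^\infty$ be continuous on a compact set $K\subset\mcO$,
and let $K'$ be a compact subset of the interior of $K$. Then $X$ is continuous on
$[0,T]\times K'$. The modulus depends only on the data, $\|X_0\|_\infty$,
$\dist(K',\partial K)$ and the modulus of $X_0$ on $K$.
\item[(v)] If $X_0\in L^\infty$, then $X$ is the unique bounded solution on
$[0,T]$, and $\Phi(X)\in L^2(0,T;H_0^1)$. If $\tilde X$ has the same initial value
and the signal $\tilde z\in Z$, then
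\begin{equation}\label{eq:WZ}
 \sup_{t\le T}\|X_t-\tilde X_t\|_H^2\le
 C(\|X_0\|_\infty)\sup_{t\le T}|z_t-\tilde z_t|.
\end{equation}
\item[(vi)] For $s>0$ the map $(z,X_0)\mapsto X$ is continuous from
$C([0,T];\R^N)\times L^1$ to $C([s,T]\times\bar\mcO)$.
\end{enumerate}
\end{theorem}

The next statement connects Definition~\ref{def:sol} with the untransformed
equation.

\begin{proposition}\label{prop:BV}
Let $z$ be continuous and of bounded variation. A bounded, weakly continuous $X$
is a bounded solution on $[0,T]$ if and only if, for all $t\in[0,T]$ and
$\eta\in D$,
\begin{equation}\label{eq:BV}
 (X_t,\eta)=(X_0,\eta)+\int_0^t(\Phi(X_r),\Delta\eta)\,dr
 +\sum_{k=1}^N\int_0^t(f_kX_r,\eta)\,dz_r^{(k)}.
\end{equation}
\end{proposition}

It follows that our solutions are those of \cite{G14}. By \eqref{eq:WZ}, for
bounded $X_0$ the solution is the limit of the solutions of \eqref{eq:BV} along
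every approximation of $z$ by continuous signals of bounded variation. This is the
definition of a rough weak solution \cite[Definition 2.6]{G14}. By \eqref{eq:L1},
for $X_0\in L^1$ it is then the limit solution \cite[Definition 2.8]{G14}. Since
$\Phi(X)\in L^2(s,T;H^1_0)$, one may integrate by parts in \eqref{eq:weak}, so
Definition~\ref{def:sol} also agrees with that of a generalized weak solution
\cite[Definition 2.15]{G14}.

\subsection{The RDS and its random attractor}

Let $(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\in\R})$ be a metric dynamical
system, that is, a probability space with a measurable, measure-preserving flow.
Let $(z_t)_{t\in\R}$ be an $\R^N$-valued process with continuous paths such that
\begin{equation}\label{eq:helix}
 z_{s+t}(\omega)-z_s(\omega)=z_t(\theta_s\omega)
 \qquad\text{for all }s,t\in\R,\ \omega\in\Omega.
\end{equation}
An example is fractional Brownian motion with any Hurst index, on its canonical
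space. Let $\vp(t,\omega)x$ be the value at time $t\ge0$ of the solution with
signal $z(\omega)$ and initial value $x\in L^1$. By uniqueness it does not depend
on $T\ge t$, and it has all the properties listed in Theorem~\ref{thm:path}.

\begin{theorem}\label{thm:rds}
The map $\vp$ is an RDS on $L^1$: it is measurable, $\vp(0,\omega)=\mathrm{id}$,
and $\vp(t+s,\omega)=\vp(t,\theta_s\omega)\vp(s,\omega)$ for all $s,t\ge0$ and
$\omega\in\Omega$. It preserves order, fixes $0$, is continuous in $(t,x)$, and is
Lipschitz in $x$ locally uniformly in $t$.

For $1\le p\le\infty$, $\vp$ restricts to an RDS on $L^p$ which is quasi-weakly
continuous: if $(t_n,x_n)\to(t,x)$ in $\R_+\times L^p$ and $\vp(t_n,\omega)x_n$ is
bounded in $L^p$, then it converges to $\vp(t,\omega)x$ weakly (weakly$^*$ if
$p=\infty$).
\end{theorem}

Let $\mcD$ be the collection of all random closed sets in $L^1$. These are the
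families $(B(\omega))$ of closed sets for which
$\omega\mapsto\dist_{L^1}(x,B(\omega))$ is measurable for every $x$. A
\emph{$\mcD$-random attractor} is a family $A\in\mcD$ of compact sets such that,
for all $\omega$, $\vp(t,\omega)A(\omega)=A(\theta_t\omega)$ for $t\ge0$, and
\[
 \lim_{t\to\infty}\ \sup_{x\in B(\theta_{-t}\omega)}
 \dist_{L^1}\big(\vp(t,\theta_{-t}\omega)x,A(\omega)\big)=0
 \qquad\text{for all }B\in\mcD.
\]

\begin{theorem}\label{thm:attr}
The RDS $\vp$ has a unique $\mcD$-random attractor $A$. For every $\omega$ the set
$A(\omega)$ is compact in $C(\bar\mcO)$, and
\begin{equation}\label{eq:attr}
 \lim_{t\to\infty}\ \sup_{x\in L^1}
 \dist_{L^\infty}\big(\vp(t,\theta_{-t}\omega)x,A(\omega)\big)=0.
\end{equation}
In particular, $A(\omega)$ is uniformly bounded and equicontinuous, and $A$ is
compact and attracts all of $\mcD$ in every $L^p$, $1\le p\le\infty$.
\end{theorem}

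In \cite{G14} the statements up to the boundary are made under a density condition
$(\mcO1)$. Smooth bounded domains satisfy it, and we do not use it.

\section{Porous medium equation driven by a continuous signal}\label{sec:path}

\subsection{Signals of bounded variation}

\begin{proof}[Proof of Proposition~\ref{prop:BV}]
Each of \eqref{eq:weak} and \eqref{eq:BV} makes its unknown a continuous path of
bounded variation in $D^*$. The paths $t\mapsto e^{\mp\mu_t}\eta$ are continuous
and of bounded variation in $D$, with differentials
$\pm\sum_kf_ke^{\mp\mu_t}\eta\,dz^{(k)}_t$. The product rule for
Riemann--Stieltjes integrals, applied to $(Y_t,e^{-\mu_t}\eta)$, turns
\eqref{eq:weak} into \eqref{eq:BV}. Applied to $(X_t,e^{\mu_t}\eta)$, it gives the
converse.
\end{proof}

\subsection{Stability and uniqueness of bounded solutions}

We say that a bounded, weakly continuous $Y=e^\mu X$ has \emph{residual}
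$R\in L^2(0,T;D^*)$ if \eqref{eq:weak} holds for $s=0$ with
$\int_0^t\langle R_r,\eta\rangle\,dr$ added to its right-hand side.

\begin{lemma}\label{lem:stab}
Let $Y,\tilde Y$ be bounded by $M$ and have residuals $R,\tilde R$. Then
\[
 \sup_{t\le T}\|Y_t-\tilde Y_t\|_H^2+\|\Phi(X)-\Phi(\tilde X)\|_{L^2(\mcO_T)}^2
 \le C(M)\big(\|Y_0-\tilde Y_0\|_H^2+\|R-\tilde R\|_{L^2(0,T;D^*)}\big).
\]
In particular, a bounded solution is determined by its initial value.
\end{lemma}

\begin{proof}
Here constants may depend on $M$. Put $y=Y-\tilde Y$ and
$W=\Phi(X)-\Phi(\tilde X)$. Then $\partial_ty\in L^2(0,T;D^*)$, and
\[
 \|y_t\|_H^2=\|y_0\|_H^2+2\int_0^t\langle\partial_ry,Gy\rangle\,dr.
\]
Indeed, this holds for the projection $y^n$ of $y$ onto the first $n$ Dirichlet
eigenfunctions, and $Gy^n\to Gy$ in $L^2(0,T;D)$. Expanding $\Delta(e^\mu Gy)$, we
find
\[
 \frac12\frac{d}{dt}\|y\|_H^2=-(W,e^\mu y)
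 +\big(W,\,2\nabla e^\mu\cdot\nabla Gy+(\Delta e^\mu)Gy\big)
 +\langle R-\tilde R,Gy\rangle .
\]
Since $\Phi$ is increasing and locally Lipschitz, $We^\mu y\ge cW^2$. The second
term is at most $C\|W\|_2\|y\|_H$, and $\|Gy\|_D\le C\|y\|_2\le C$. Thus
\[
 \frac{d}{dt}\|y\|_H^2+c\|W\|_2^2\le C\|y\|_H^2+C\|R-\tilde R\|_{D^*},
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Existence of bounded solutions and uniform bounds}

For $0<\lambda\le1$ let $J_\lambda=(1-\lambda\Delta)^{-1}\colon L^2\to D$ and
\[
 \Delta_\lambda=\Delta J_\lambda=\lambda^{-1}(J_\lambda-1).
\]
The operator $J_\lambda$ is symmetric. By the maximum principle it preserves
positivity and is a contraction on $L^\infty$. Since
$\one_{\{W>0\}}J_\lambda W\le J_\lambda W^+$, we have Kato's inequality
\begin{equation}\label{eq:kato}
 \one_{\{W>0\}}\Delta_\lambda W\le\Delta_\lambda W^+ .
\end{equation}

\begin{lemma}\label{lem:barrier}
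There is $\tau>0$, depending only on the data, such that for $s,t\in[0,T]$ with
$|t-s|\le\tau$, for $\kappa\in\{1,-m\}$ and for $0<\lambda\le\ve\le1$,
\[
 e^{\kappa(\mu_t-\mu_s)}\ge\tfrac12
 \qquad\text{and}\qquad
 \Delta_\lambda\big(e^{\kappa(\mu_t-\mu_s)}(\psi+\ve)\big)\le-\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $g=e^{\kappa(\mu_t-\mu_s)}(\psi+\ve)$. As $|t-s|\to0$, the exponential tends
to $1$ in $C^2(\bar\mcO)$, uniformly over $Z$. Choose $\tau$ so that it is at
least $\frac12$ and $\Delta g\le-\frac12$ for all $\ve\in[0,1]$. Then
$(1-\lambda\Delta)(g-\lambda/2)\ge g$ in $\mcO$ and $g-\lambda/2\ge0$ on
$\partial\mcO$. The maximum principle gives $J_\lambda g\le g-\lambda/2$, which is
the claim.
\end{proof}

For $X_0\in L^\infty$ consider the ordinary differential equation in $L^\infty$
\begin{equation}\label{eq:ode}
 \partial_tY^\lambda=e^\mu\Delta_\lambda\Phi(X^\lambda),\qquad
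 X^\lambda=e^{-\mu}Y^\lambda,\qquad X_0^\lambda=X_0 .
\end{equation}
Its right-hand side is continuous in $t$ and Lipschitz in $Y^\lambda$ on bounded
sets. So it has a unique $C^1$ solution, which exists as long as it stays bounded.

\begin{lemma}\label{lem:ode}
Solutions of \eqref{eq:ode} exist on $[0,T]$. With constants independent of
$\lambda$, they satisfy \eqref{eq:L1},
\begin{equation}\label{eq:sup}
 \|X_t^\lambda\|_\infty\le C\|X_0\|_\infty,\qquad
 |X_t^\lambda|\le Ct^{-1/(m-1)}(\psi+\lambda)^{1/m},
\end{equation}
and, with $V^\lambda=J_\lambda\Phi(X^\lambda)$,
\begin{equation}\label{eq:energy}
 \|\nabla V^\lambda\|^2_{L^2(\mcO_T)}
 +\lambda^{-1}\|V^\lambda-\Phi(X^\lambda)\|_{L^2(\mcO_T)}^2\le C(\|X_0\|_\infty).
\end{equation}
\end{lemma}

\begin{proof}
We omit the superscript $\lambda$. In the first two steps we work on an interval
of existence that starts at $s$ and has length at most $\tau$.

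\emph{Comparison.} Let $\tilde Y=e^\mu\tilde X$ be a $C^1$ curve in $L^\infty$
with $\partial_t\tilde Y\ge e^\mu\Delta_\lambda\Phi(\tilde X)$. The function
$W=\Phi(X)-\Phi(\tilde X)$ has the sign of $Y-\tilde Y$, so \eqref{eq:kato} gives
$\partial_t(Y-\tilde Y)^+\le e^\mu\Delta_\lambda W^+$ almost everywhere. Multiply
by $e^{-\mu_s}(\psi+1)$ and integrate. The symmetry of $\Delta_\lambda$ and
Lemma~\ref{lem:barrier} with $\kappa=\ve=1$ yield
\begin{equation}\label{eq:comp}
 \frac{d}{dt}\big((Y_t-\tilde Y_t)^+,e^{-\mu_s}(\psi+1)\big)
 +\tfrac12\|W_t^+\|_1\le0 .
\end{equation}
In particular, $Y_s\le\tilde Y_s$ implies $Y_t\le\tilde Y_t$.

\emph{Supersolutions.} Let $c_0=\frac14\|\psi+1\|_\infty^{-1/m}$ and
$\ve\in[\lambda,1]$, and let $\alpha>0$ be a $C^1$ function with
$\alpha'\ge-c_0\alpha^m$. Put $U_t=\alpha(t)e^{\mu_s}(\psi+\ve)^{1/m}$. By
Lemma~\ref{lem:barrier},
\[
 e^{\mu_t}\Delta_\lambda\Phi(e^{-\mu_t}U_t)\le-\tfrac12\alpha^me^{\mu_t}
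 \le-\tfrac14\alpha^me^{\mu_s}\le\partial_tU_t .
\]
As $-Y$ also solves the equation, $|Y_s|\le U_s$ implies $|Y_t|\le U_t$.

Taking $\ve=1$ and $\alpha$ constant gives $\|X_t\|_\infty\le C\|X_s\|_\infty$.
Iterating over $\lceil T/\tau\rceil$ intervals, we get global existence and the
first bound in \eqref{eq:sup}. Iterating \eqref{eq:comp} for two solutions in the
same way gives \eqref{eq:L1}. Now take $\ve=\lambda$ and
\[
 \alpha(t)=\big((m-1)c_0(t-s+\sigma)\big)^{-1/(m-1)}.
\]
For small $\sigma>0$ we have $|Y_s|\le U_s$, and hence
$|X_t|\le C(t-s)^{-1/(m-1)}(\psi+\lambda)^{1/m}$. The choice $s=(t-\tau)^+$ gives
the second bound in \eqref{eq:sup}.

\emph{Energy.} Let $q=e^{(m+1)\mu}$. Since $\Phi(X)=V-\lambda\Delta V$ and
$V\in D$,
\[
 \frac{d}{dt}\int_\mcO\frac{|Y|^{m+1}}{m+1}
 =\int_\mcO q\,\Phi(X)\Delta V
 =-\int_\mcO q\big(|\nabla V|^2+\lambda|\Delta V|^2\big)
 +\frac12\int_\mcO V^2\Delta q .
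\]
Integrating in time and using $\|V\|_\infty\le\|\Phi(X)\|_\infty$ gives
\eqref{eq:energy}.
\end{proof}

\begin{proposition}\label{prop:bdd}
For each $X_0\in L^\infty$ there is a unique bounded solution on $[0,T]$. These
solutions satisfy \eqref{eq:L1}, \eqref{eq:WZ}, the bound in
Theorem~\ref{thm:path}(ii), $\|X_t\|_\infty\le C\|X_0\|_\infty$ and
$\Phi(X)\in L^2(0,T;H_0^1)$.
\end{proposition}

\begin{proof}
The function $Y^\lambda$ has the residual
$\eta\mapsto(V^\lambda-\Phi(X^\lambda),\Delta(e^\mu\eta))$, whose norm is
$O(\sqrt\lambda)$ by \eqref{eq:energy}. By Lemma~\ref{lem:stab}, as $\lambda\to0$,
$Y^\lambda$ converges in $C([0,T];H)$ to some $Y=e^\mu X$, and $\Phi(X^\lambda)$
converges in $L^2(\mcO_T)$. By \eqref{eq:sup}, $X$ is bounded and weakly
continuous, and $X^\lambda_t\rightharpoonup X_t$ in $L^2$ for every $t$. Along a
subsequence $\Phi(X^\lambda)$, and therefore $X^\lambda$, converges almost
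everywhere. So the limit of $\Phi(X^\lambda)$ is $\Phi(X)$, and \eqref{eq:weak}
follows. By \eqref{eq:energy}, $V^\lambda\rightharpoonup\Phi(X)$ in
$L^2(0,T;H^1_0)$. The estimates \eqref{eq:L1} and \eqref{eq:sup} are preserved
under weak limits.

If $\tilde Y$ is the transformed solution for the signal $\tilde z$, then with
respect to $z$ it has the residual
\[
 \eta\mapsto\big(\Phi(\tilde Y),\,
 e^{-m\tilde\mu}\Delta(e^{\tilde\mu}\eta)-e^{-m\mu}\Delta(e^\mu\eta)\big).
\]
Its norm and $\|Y_0-\tilde Y_0\|_H$ are at most
$C(\|X_0\|_\infty)\sup_t|z_t-\tilde z_t|$. Since multiplication by $e^{-\mu_t}$ is
bounded on $H$, Lemma~\ref{lem:stab} gives \eqref{eq:WZ}.
\end{proof}

The same proof applies on every interval $[s,T]$, with constants independent of
$s$.

\subsection{Equicontinuity}

\subsubsection{A local oscillation estimate}

Let $Q_r=(-r^2,0)\times B_r$ and fix $\Lambda\ge1$. We call $u$ a \emph{local
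solution} in $Q_r$ if $\nabla\Phi(u)\in L^2(Q_r)$ and, in distributions,
\begin{equation}\label{eq:local}
 \partial_tu=\dv\big(a\nabla\Phi(u)+b\big),\qquad
 \Lambda^{-1}\le a\le\Lambda,\quad |u|,\,|b|,\,|\nabla a|\le\Lambda,
\end{equation}
for some measurable scalar $a$ and vector field $b$. Then $-u$ is also a local
solution. So is $u(\sigma^2t,\sigma\xi)$ in $Q_{r/\sigma}$ for $\sigma\le1$, and
this rescaling multiplies $b$ by $\sigma$.

\begin{proposition}\label{prop:osc}
For $\delta,r\in(0,1)$ there is $\rho=\rho(\delta,r,\Lambda,m,d)\in(0,r)$ such
that every local solution in $Q_r$ satisfies $\essosc_{Q_\rho}u\le6\delta$.
\end{proposition}

Until this is proved, $\delta$ is fixed, constants depend only on
$\delta,\Lambda,m,d$, and pointwise inequalities hold almost everywhere. We call a
triple $(k,h,\ell)$ \emph{admissible} for a local solution $u$ in $Q_r$ if
\[
 0<h\le\ell,\qquad [k,k+h]\subset\{y:\delta\le|y|\le\Lambda\},\qquad
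 u\le k+\ell\ \text{ and }\ |b|\le\ell\ \text{ in }Q_r .
\]

\begin{lemma}\label{lem:DG}
Let $(k,h,\ell)$ be admissible for $u$ in $Q_r$, and let $w=\min\{(u-k)^+,h\}$.
\begin{enumerate}
\item[(a)] If $\zeta\in C^\infty(\bar Q_r)$ vanishes near the bottom and the
lateral boundary of $Q_r$, then
\[
 \esssup_t\int_{B_r}(\zeta w)^2+\iint_{Q_r}|\nabla(\zeta w)|^2
 \le C\ell^2\|\zeta\|_{C^2}^2\,|\{u>k\}\cap Q_r| .
\]
\item[(b)] There is $\nu=\nu(h/\ell)\in(0,1)$ such that, if $r\le1$ and
$|\{u>k\}\cap Q_r|\le\nu|Q_r|$, then $u\le k+h$ in $Q_{r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Phi'\ge m\delta^{m-1}$ on $[k,k+h]$, $w$ is a Lipschitz function of
$\Phi(u)$. Moreover $a\nabla\Phi(u)\cdot\nabla w\ge c|\nabla w|^2$, and
$\nabla w=0$ outside $\{k<u<k+h\}$. Define $S$ and $P$ by $S(k)=P(k)=0$,
$S'(y)=\min\{(y-k)^+,h\}$ and $P'=S'\Phi'$. Then
\[
 \tfrac12w^2\le S(u)\le\ell^2\one_{\{u>k\}},\qquad 0\le P(u)\le CS(u),\qquad
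 \nabla P(u)=w\nabla\Phi(u).
\]
Let $F=a\nabla\Phi(u)+b$ and $0\le\eta\in C_c^\infty(Q_r)$. For small $\sigma>0$,
the convexity of $S$ and \eqref{eq:local} give
\[
 \iint\eta_t\,\frac{S(u_t)-S(u_{t-\sigma})}{\sigma}
 \le\iint\eta_tw_t\,\frac{u_t-u_{t-\sigma}}{\sigma}
 =-\iint\nabla(\eta_tw_t)\cdot\frac1\sigma\int_{t-\sigma}^tF_s\,ds .
\]
Hence $-\iint S(u)\partial_t\eta\le-\iint F\cdot\nabla(\eta w)$. Let $\eta$
approximate $\zeta^2\one_{\{t<t_0\}}$. For almost every $t_0$ we obtain
\[
 \int(\zeta^2S(u))(t_0)+c\iint_{t<t_0}\zeta^2|\nabla w|^2\le
 \iint_{t<t_0}\Big(S(u)\,\partial_t\zeta^2+P(u)\dv(a\nabla\zeta^2)
 -b\cdot\nabla(\zeta^2w)\Big).
\]
Since $|b|,w\le\ell$, the last integrand is at most
$\frac c2\zeta^2|\nabla w|^2+C\ell^2\|\zeta\|_{C^2}^2\one_{\{u>k\}}$. This proves
(a).

(b) By rescaling we may take $r=1$. Put
\[
 k_n=k+h-2^{-n}h,\qquad r_n=\tfrac12+2^{-n-1},\qquad
 \gamma_n=|\{u>k_n\}\cap Q_{r_n}|.
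\]
Apply (a) in $Q_{r_n}$ to the triple $(k_n,2^{-n-1}h,\ell)$, with $\zeta=1$ on
$Q_{r_{n+1}}$ and $\|\zeta\|_{C^2}\le C4^n$. The function $v=\zeta w$ equals
$2^{-n-1}h$ on a set of measure at least $\gamma_{n+1}$. The Gagliardo--Nirenberg
inequality, integrated in time, reads
\[
 \iint|v|^{2+4/d}\le C\Big(\esssup_t\int v^2\Big)^{2/d}\iint|\nabla v|^2 .
\]
It gives $\gamma_{n+1}\le C\big(64^n(\ell/h)^2\gamma_n\big)^{1+2/d}$. If
$\gamma_0$ is small enough in terms of $h/\ell$, induction yields
$\gamma_n\le8^{-(d+2)n}\gamma_0$. Thus $\gamma_n\to0$, which proves (b).
\end{proof}

\begin{lemma}\label{lem:alt}
There are constants $\ve,\rho_0\in(0,1)$ with the following property. If $u$ is a
local solution in $Q_2$ with $|b|\le\ve$ and $M:=\esssup_{Q_2}u\ge3\delta$, then
either $u\ge M-2\delta$ in $Q_{\rho_0}$, or $u\le M-\ve$ in $Q_{\rho_0}$.
\end{lemma}

\begin{proof}
Let $\nu_1=\nu(\delta/(2\Lambda))$, $r^2=\nu_1/8$ and $\rho_0=r/2$. The triple
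$(\delta-M,\delta,2\Lambda)$ is admissible for $-u$. So if
$|\{u<M-\delta\}\cap Q_{1/2}|\le\nu_1|Q_{1/2}|$, Lemma~\ref{lem:DG}(b) gives
$u\ge M-2\delta$ in $Q_{1/4}\supset Q_{\rho_0}$. Otherwise
\begin{equation}\label{eq:slice}
 |\{u_s<M-\delta\}\cap B_{1/2}|\ge\tfrac12\nu_1|B_{1/2}|
\end{equation}
for a set of times $s\in(-\frac14,-r^2)$ of positive measure. We show that the
second alternative then holds.

\emph{Step 1: the gap below $M$ persists.} Let $p=(1-|\xi|^2)^+$ and
$I(t)=\int(M-u_t)p^2\,d\xi$. We have $p^2\in W^{2,\infty}(\R^d)$, and in $B_1$
\[
 \dv(a\nabla p^2)=8a(1-p)-4p\,(ad+\xi\cdot\nabla a)\ge8\Lambda^{-1}-Cp\ge-C'p^2 .
\]
By \eqref{eq:local}, $I$ has an absolutely continuous version. Since
$0\le\Phi(M)-\Phi(u)\le C(M-u)$,
\[
 I'=\int\big(\Phi(M)-\Phi(u)\big)\dv(a\nabla p^2)+\int b\cdot\nabla p^2
 \ge-C(I+\ve).
\]
So $I(t)+\ve\ge e^{-C}I(s)$ for $-1<s<t<0$. By \eqref{eq:slice}, $I\ge c$ on
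$(-r^2,0)$ for all sufficiently small $\ve$, with $c$ independent of $\ve$. For
every $\beta>0$ we have
$I(t)\le\beta|B_1|+2\Lambda|\{u_t\le M-\beta\}\cap B_1|$. Hence there is a
constant $\beta\in(0,\delta]$ such that
\begin{equation}\label{eq:gap}
 |\{u_t\le M-\beta\}\cap B_1|\ge\beta\qquad\text{for almost all }t\in(-r^2,0).
\end{equation}

\emph{Step 2: the set where $u$ is very close to $M$ is small.} Put
$h_j=2^{-j}\beta$ and $k_j=M-h_j$. Let $n\ge1$ and suppose $\ve\le h_{n+1}$. For
$j\le n$ the triple $(k_j,h_{j+1},h_j)$ is admissible in $Q_2$. By
Lemma~\ref{lem:DG}(a), its truncation $w_j$ satisfies
$\|\nabla w_j\|_{L^2(Q_1)}\le Ch_j$. The sets $E_j=\{k_j<u<k_{j+1}\}\cap Q_1$ are
disjoint, so $|E_j|\le|Q_1|/n$ for some $j<n$. For $t$ as in \eqref{eq:gap},
$w_j(t)$ vanishes on a subset of $B_1$ of measure at least $\beta$. Poincar\'e's
inequality in $L^1(B_1)$ therefore gives
\[
 h_{j+1}|\{u>k_n\}\cap Q_r|\le\int_{-r^2}^0\int_{B_1}w_j
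 \le C\iint_{E_j}|\nabla w_j|\le Ch_jn^{-1/2},
\]
with $C$ independent of $n$ and $\ve$. Fix $n$ so that
$2Cn^{-1/2}\le\nu(\frac12)|Q_r|$. Then fix $\ve\le h_{n+1}$ small enough for
Step~1. Lemma~\ref{lem:DG}(b), applied to $(k_n,h_{n+1},h_n)$, gives
$u\le M-h_{n+1}\le M-\ve$ in $Q_{r/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Let $r_i=(\rho_0/2)^i\min\{r,\ve/\Lambda\}$ and $o_i=\essosc_{Q_{r_i}}u$. The
sequence $(o_i)$ is nonincreasing, and $o_0\le2\Lambda$. If $o_i>6\delta$, then
$u$ or $-u$ has essential supremum at least $3\delta$ in $Q_{r_i}$. After
rescaling $Q_{r_i}$ to $Q_2$, Lemma~\ref{lem:alt} applies to that function and
gives $o_{i+1}\le2\delta$ or $o_{i+1}\le o_i-\ve$. Hence $o_i\le6\delta$ for
$i=\lceil2\Lambda/\ve\rceil$.
\end{proof}

\subsubsection{Continuity up to the boundary and the initial time}

\begin{corollary}\label{cor:cont}
Bounded solutions on $[0,T]$ satisfy parts (iii) and (iv) of
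Theorem~\ref{thm:path}.
\end{corollary}

\begin{proof}
Let $W=\Phi(X)=e^{-m\mu}\Phi(Y)\in L^2(0,T;H^1_0)$. Then
\[
 \partial_tY=e^\mu\Delta W
 =\dv\big(e^{(1-m)\mu}\nabla\Phi(Y)-(m+1)W\nabla e^\mu\big)+W\Delta e^\mu .
\]
The last term, extended by zero outside $\mcO$, is the $\xi_1$-derivative of a
bounded function. So $Y$ satisfies \eqref{eq:local} with $a=e^{(1-m)\mu}$. On any
time interval, $\Lambda$ depends only on the data and on a bound for $Y$ there.

(iii) On $[s/2,T]$ the bound (ii), proved in Proposition~\ref{prop:bdd}, makes
$\Lambda$ independent of $X_0$. Let $K\subset\mcO$ be compact. By
Proposition~\ref{prop:osc}, the essential oscillation of $Y$ on $(t,\xi)+Q_\rho$
tends to zero with $\rho$, uniformly in $(t,\xi)\in[s,T]\times K$, in $X_0$ and in
$z\in Z$. The averages over these cylinders thus converge uniformly to a
continuous version of $Y$, whose modulus depends only on $s$, $K$ and the data. By
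weak continuity, this version represents $Y_t$ for every $t$. By (ii), $Y$ tends
to zero at $\partial\mcO$, uniformly in $t\ge s$, $X_0$ and $z$. This gives a
common modulus on $[s,T]\times\bar\mcO$ for $Y$, and so for $X$.

(iv) First let $Y_0$ be Lipschitz. For $t<0$ set $Y_t=Y_0$, $a_t=a_0$ and
$b_t=-a_0\nabla\Phi(Y_0)$. Then \eqref{eq:local} holds across $t=0$. As above, $Y$
is continuous on $[0,T]\times K'$, with a modulus controlled by the data,
$\dist(K',\partial\mcO)$ and the Lipschitz norm of $Y_0$.

In general, let $\delta>0$ and consider the $L$-Lipschitz functions
\[
 \underline y(\xi)=\essinf_{\xi'\in\mcO}\big(Y_0(\xi')+L|\xi-\xi'|\big),\qquad
 \overline y(\xi)=\esssup_{\xi'\in\mcO}\big(Y_0(\xi')-L|\xi-\xi'|\big).
\]
They are bounded by $\|Y_0\|_\infty$ and satisfy
$\underline y\le Y_0\le\overline y$ almost everywhere. For large $L$ both are
within $\delta$ of $Y_0$ on $K'$. By \eqref{eq:L1}, $Y$ lies between the solutions
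of \eqref{eq:Y} that start from them. Hence $|Y_t-Y_0|\le2\delta$ on $K'$ for
$t\le t_\delta$, where $L$ and $t_\delta>0$ depend only on $\delta$ and the
quantities listed in (iv). Together with (iii) for $s=t_\delta/2$, this proves
(iv).
\end{proof}

\subsection{Initial conditions in $L^1(\mcO)$}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Choose $X_0^n\in C_c^\infty(\mcO)$ with $X_0^n\to X_0$ in $L^1$. By
Corollary~\ref{cor:cont} the bounded solutions $X^n$ are continuous on
$[0,T]\times\mcO$, so they belong to $C([0,T];L^1)$. By \eqref{eq:L1}, $X^n$
converges in this space to some $X$, and $\Phi(X^n)\to\Phi(X)$ in $L^1(\mcO_T)$.
By Corollary~\ref{cor:cont} and the Arzel\`a--Ascoli theorem, the convergence is
uniform on $[s,T]\times\bar\mcO$ for each $s>0$. Thus $X$ is a solution, and
(i)--(iii) hold.

If $X_0$ is bounded, \eqref{eq:L1} also shows that $X^n$ converges to the bounded
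solution that starts from $X_0$. So (iv) and (v) follow from
Corollary~\ref{cor:cont} and Proposition~\ref{prop:bdd}.

Let $X,\tilde X$ be any two solutions. Proposition~\ref{prop:bdd} on $[s,T]$ gives
$\Phi(X)\in L^2(s,T;H^1_0)$ and $\|X_t-\tilde X_t\|_1\le C\|X_s-\tilde X_s\|_1$
for $0<s\le t$. Letting $s\to0$ proves uniqueness.

For (vi), let $(z^n,X_0^n)\to(z,X_0)$, with solutions $X^n$ and $X$, and take
$Z=\{z,z^1,z^2,\dots\}$. Compare $X^n$ and $X$ with the solutions that have the
same signals and start from a fixed $x\in L^\infty$. By \eqref{eq:L1} and
\eqref{eq:WZ},
\[
 \limsup_{n\to\infty}|(X^n_t-X_t,\eta)|\le C\|X_0-x\|_1\|\eta\|_\infty
 \qquad\text{for }\eta\in C_c^\infty(\mcO).
\]
The right-hand side can be made arbitrarily small. By (ii) and (iii), $(X^n)$ is
relatively compact in $C([s,T]\times\bar\mcO)$, so it converges to $X$ there.
\end{proof}

\section{Construction of the RDS and of the random attractor}\label{sec:rds}

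\subsection{The RDS}

\begin{proof}[Proof of Theorem~\ref{thm:rds}]
Let $X_t=\vp(t,\omega)x$ and $s\ge0$. Replacing $\eta$ by $e^{-\mu_s}\eta$ in
\eqref{eq:weak} shows that $t\mapsto X_{s+t}$ is a solution for the signal
$z_{s+\cdot}(\omega)-z_s(\omega)$. By \eqref{eq:helix} this signal is
$z(\theta_s\omega)$. Uniqueness gives the cocycle property, and also
$\vp(t,\omega)0=0$. Preservation of order and the Lipschitz bound follow from
\eqref{eq:L1}. Since solutions are continuous in $L^1$, $\vp$ is continuous in
$(t,x)$.

The map $\omega\mapsto z(\omega)\in C([0,T];\R^N)$ is measurable. By
Theorem~\ref{thm:path}(vi), for $t>0$ the $C(\bar\mcO)$-valued map
$\vp(t,\omega)x$ is measurable in $\omega$ and continuous in
$(t,x)\in(0,\infty)\times L^1$. As this space is separable, the map is jointly
measurable. Since $\vp(0,\omega)=\mathrm{id}$, it follows that $\vp$ is an RDS on
every $L^p$. Finally, a sequence that converges in $L^1$ and is bounded in $L^p$
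converges weakly in $L^p$ (weakly$^*$ if $p=\infty$). This is the asserted
quasi-weak continuity.
\end{proof}

\subsection{The random attractor}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
For $t>0$ let $A_t(\omega)$ be the closure of $\vp(t,\theta_{-t}\omega)L^1$ in
$C(\bar\mcO)$. It is compact by Theorem~\ref{thm:path}(ii) and (iii). It decreases
in $t$, because
$\vp(t+s,\theta_{-t-s}\omega)=\vp(t,\theta_{-t}\omega)\vp(s,\theta_{-t-s}\omega)$.
Therefore
\[
 A(\omega):=\bigcap_{t>0}A_t(\omega)
\]
is nonempty and compact in $C(\bar\mcO)$, and each of its neighborhoods contains
$A_t(\omega)$ for large $t$. This proves \eqref{eq:attr}.

The map $\vp(t,\omega)$ is continuous on $C(\bar\mcO)$ by
Theorem~\ref{thm:path}(vi). The cocycle property and compactness thus give
$\vp(t,\omega)A_s(\omega)=A_{t+s}(\theta_t\omega)$. Continuous maps commute with
decreasing intersections of compact sets, so
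$\vp(t,\omega)A(\omega)=A(\theta_t\omega)$.

If $(x_j)$ is dense in $L^1$, then for every $x\in L^1$
\[
 \dist_{L^1}(x,A(\omega))
 =\lim_{n\to\infty}\inf_j\|x-\vp(n,\theta_{-n}\omega)x_j\|_1 ,
\]
which is measurable in $\omega$. So $A\in\mcD$, and $A$ is a $\mcD$-random
attractor. Any two such attractors are closed and invariant and attract each
other, so they coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A98} L. Arnold, \emph{Random Dynamical Systems}, Springer, Berlin, 1998.

\bibitem{BDPR09} V. Barbu, G. Da Prato and M. R\"ockner, Stochastic porous media
equations and self-organized criticality, \emph{Comm. Math. Phys.} \textbf{285}
(2009), 901--923.

\bibitem{BR11} V. Barbu and M. R\"ockner, On a random scaled porous media
equation, \emph{J. Differential Equations} \textbf{251} (2011), 2494--2514.

\bibitem{BR18} V. Barbu and M. R\"ockner, Nonlinear Fokker--Planck equations
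driven by Gaussian linear multiplicative noise, \emph{J. Differential Equations}
\textbf{265} (2018); arXiv:1708.08768.

\bibitem{BGLR11} W.-J. Beyn, B. Gess, P. Lescot and M. R\"ockner, The global
random attractor for a class of stochastic porous media equations, \emph{Comm.
Partial Differential Equations} \textbf{36} (2011); arXiv:1010.0551.

\bibitem{CE83} L. A. Caffarelli and L. C. Evans, Continuity of the temperature in
the two-phase Stefan problem, \emph{Arch. Rational Mech. Anal.} \textbf{81}
(1983), 199--220.

\bibitem{CF94} H. Crauel and F. Flandoli, Attractors for random dynamical systems,
\emph{Probab. Theory Related Fields} \textbf{100} (1994), 365--393.

\bibitem{DEJ17} F. del Teso, J. Endal and E. R. Jakobsen, Uniqueness and
properties of distributional solutions of nonlocal equations of porous medium
type, \emph{Adv. Math.} \textbf{305} (2017); arXiv:1507.04659.

\bibitem{DB83} E. DiBenedetto, Continuity of weak solutions to a general porous
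medium equation, \emph{Indiana Univ. Math. J.} \textbf{32} (1983), 83--118.

\bibitem{FG21} B. Fehrman and B. Gess, Path-by-path well-posedness of nonlinear
diffusion equations with multiplicative noise, \emph{J. Math. Pures Appl.}
\textbf{148} (2021); arXiv:1807.04230.

\bibitem{G13} B. Gess, Finite speed of propagation for stochastic porous media
equations, \emph{SIAM J. Math. Anal.} \textbf{45} (2013); arXiv:1210.2415.

\bibitem{G14} B. Gess, Random attractors for stochastic porous media equations
perturbed by space--time linear multiplicative noise, \emph{Ann. Probab.}
\textbf{42} (2014), 818--864; arXiv:1108.2413.

\bibitem{S83} P. E. Sacks, Continuity of solutions of a singular parabolic
equation, \emph{Nonlinear Anal.} \textbf{7} (1983), 387--409.

\bibitem{SZ26} G. Shen and H. Zhou, Random attractors for fully locally monotone
SPDEs driven by nonlinear multiplicative fractional noise, preprint (2026),
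arXiv:2612.43601.

\bibitem{V07} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical
Theory}, Oxford University Press, Oxford, 2007.

\bibitem{Z82} W. P. Ziemer, Interior and boundary continuity of weak solutions of
degenerate parabolic equations, \emph{Trans. Amer. Math. Soc.} \textbf{271}
(1982), 733--748.

\end{thebibliography}

\end{document}
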